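\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]

\def\Q{\mathcal Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Ga{\Gamma}
\def\De{\Delta}
\def\ve{\varepsilon}
\let\ge=\geqslant
\let\le=\leqslant

\begin{document}

\title{Strata of Quadratic Differentials on Non-Orientable Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the connected components of all strata of quadratic differentials with at most simple poles on closed non-orientable surfaces. As in Lanneau's classification for orientable surfaces, squares of Abelian differentials are excluded. Apart from hyperelliptic components, of which there can be three, a stratum has one component if some singular point has odd order, and two components, distinguished by a parity, if all orders are even. There are four exceptions, two in genus~$3$ and two in genus~$5$. We also show that every component contains a surface that consists of a single flat M\"obius band.
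\end{abstract}

\maketitle

\section{Introduction}

A {\it stratum\/} is a moduli space of differentials on compact Riemann surfaces with prescribed orders of zeros and poles. The connected components of the strata of Abelian differentials were found by Kontsevich and Zorich~\cite{KZ}. For quadratic differentials that have at most simple poles and are not squares, Masur and Smillie~\cite{MS} determined which strata are non-empty, and Lanneau~\cite{L1,L2} classified the components. Chen and M\"oller~\cite{CM} completed the list of exceptional strata in genus~$4$. Later work treats meromorphic differentials~\cite{Bo} and $k$-differentials~\cite{CG,AA}.

All these results concern orientable surfaces. A closed non-orientable surface~$N$ of genus~$p$, i.e.\ with $\chi(N)=2-p$, equipped with a conformal structure is a quotient $X/\tau$. Here $X$ is a Riemann surface of genus~$p-1$ and $\tau$ is an anti-holomorphic involution without fixed points. A {\it quadratic differential on\/}~$N$ is a quadratic differential~$q$ on~$X$ with $\tau^*q=\bar q$. Such differentials are the cotangent vectors to the Teichm\"uller space of~$N$, and their foliations behave very differently from those on orientable surfaces. Danthony and Nogueira~\cite{DN} proved that almost every measured foliation on~$N$ has a closed one-sided leaf. For the consequences for mapping class groups see~\cite{EGPS,Kh}.

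Our purpose is to classify the components of the strata on closed non-orientable surfaces. To our knowledge this problem has remained open. These strata are real loci of complex strata, so their components cannot be read off from the complex classification. Moreover, a differential on~$N$ cannot be rotated, so the action of $\mathrm{SL}(2,\R)$ used in~\cite{KZ,L2} is not available. We make use of the one-sided leaves instead. We show that a M\"obius band around such a leaf can be enlarged until it fills the surface. Every component is then represented by a graph, and two moves on graphs reduce the problem to a short list of canonical forms. As in~\cite{KZ,L2}, we first treat the strata with one singular point and then break this point up.

The results are as follows. Let $\mu=(m_1,\dots,m_n)$, where $n\ge1$, $m_i\in\{-1,1,2,3,\dots\}$ and $\sum m_i=2p-4$. Let $\Q(\mu)$ be the space of quadratic differentials on~$N$ that have singular points of orders~$m_i$ and are not squares on~$X$. We show that $\Q(\mu)$ is never empty, and that it is connected for $p\le2$.

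For $p\ge3$ some strata have hyperelliptic components (Definition~\ref{def-hyp}). The stratum $\Q(2p-4)$ with odd~$p$ has two. The stratum $\Q(m_1,m_2)$ with odd $m_1,m_2$ has one if $m_1\ne m_2$ and three if $m_1=m_2$.

If some~$m_i$ is odd, there is one non-hyperelliptic component. If all~$m_i$ are even, there are two, distinguished by a parity (Definition~\ref{def-parity}) that has no counterpart on orientable surfaces. The only exceptions to these two statements are the following (Theorem~\ref{thm-main}):
\begin{enumerate}[$\bullet$]
\item For $p=3$ the strata $\Q(2)$ and $\Q(1,1)$ have only hyperelliptic components.
\item For $p=5$ the stratum $\Q(6)$ has four non-hyperelliptic components and the stratum $\Q(3,3)$ has two.
\end{enumerate}

In section~\ref{sec-flat} we describe deformations and invariants of quadratic differentials on~$N$. In section~\ref{sec-graphs} we represent components by graphs. Graphs with one vertex are brought to canonical form in section~\ref{sec-canon}. Section~\ref{sec-moduli} contains the classification, and section~\ref{sec-real} an application to real curves.

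\section{Quadratic Differentials on Non-Orientable Surfaces}
\label{sec-flat}

A tuple~$\mu$ as above is called a {\it signature}. A point of $\Q(\mu)$ is an isomorphism class of tuples $(X,\tau,z_1,\dots,z_n,q)$, where the $z_i$ are distinct points of $N=X/\tau$ and $q$ is not the square of an Abelian differential. We require that $\tau^*q=\bar q$, that $q$ has order~$m_i$ at both points above~$z_i$, and that $q$ has no other zeros or poles. The image of a component~$C$ under $q\mapsto-q$ is denoted by~$-C$.

\subsection{Flat Structures}

Let $Z=\{z_1,\dots,z_n\}$ and $N^\circ=N\setminus Z$. The coordinates $x+iy=\int\sqrt q$ on~$N^\circ$ have transition maps $(x,y)\mapsto(\pm x+\mathrm{const},\pm y+\mathrm{const})$. They define a flat metric with cone angle $(m_i+2)\pi$ at~$z_i$. Conversely, such a flat structure determines $(X,\tau,q)$. The holonomy group contains a reflection, hence $q$ is not a square if and only if all four choices of signs occur in the holonomy.

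The forms $dx$ and $dy$ take values in flat real line bundles $L_x$ and~$L_y$ on~$N^\circ$, and $L_x\otimes L_y$ is the orientation bundle. The classes
$$[dx]\in H^1_c(N^\circ;L_x),\qquad [dy]\in H^1_c(N^\circ;L_y)$$
are the period coordinates. Every small change of them is realised by perturbing the triangles of a triangulation. A {\it saddle connection\/} is a geodesic segment that meets~$Z$ exactly in its end points. A {\it prong\/} is the germ of a horizontal or vertical ray at a point of~$Z$.

\begin{lem}
\label{lem-rigid}
If integration over a simple saddle connection~$s$ vanishes on $H^1_c(N^\circ;L_x)$, then $L_y$ is trivial on some component of $N^\circ\setminus s$. The same holds with $x$ and~$y$ interchanged.
\end{lem}

\begin{proof}
The exact sequence $H^1_c(N^\circ;L_x)\to H^1_c(s\setminus Z;L_x)\to H^2_c(N^\circ\setminus s;L_x)$ shows that the last group is non-zero. This group is dual to $H^0(N^\circ\setminus s;L_y)$.
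\end{proof}

\begin{lem}
\label{lem-collapse}
Let $W\ne N$ be the closure of a component of the complement of some vertical saddle connections. Assume that $W$ contains no horizontal saddle connection. Then multiplying horizontal lengths in~$W$ by $\lambda\in[0,1]$ defines a path in $\Q(\mu)$, including the end point $\lambda=0$. The same holds with the two directions interchanged.
\end{lem}

\begin{proof}
By Poincar\'e recurrence, the regular horizontal segments that cross~$W$ from boundary to boundary fill finitely many maximal rectangles. Their closures cover~$W$, since the frontier of their union inside~$W$ would consist of horizontal saddle connections. Each horizontal side of a rectangle meets~$Z$, possibly at an end point, and by assumption does so only once.

Prolong each rectangle at both ends by a small length~$\delta$ into the complement of~$W$. The point of~$Z$ divides each horizontal side into two segments, with lengths of the form $\delta+\ell$, $\ell\ge0$. A segment with $\ell>0$ is glued to another one of the same length. All other gluings take place outside~$W$. Replacing every~$\ell$ by~$\lambda\ell$ gives non-degenerate rectangles with the same gluing pattern for all $\lambda\in[0,1]$.
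\end{proof}

The next lemma is a topological version, for strata, of the theorem of~\cite{DN}.

\begin{lem}
\label{lem-leaf}
Every component of $\Q(\mu)$ contains a surface with a closed one-sided horizontal leaf in~$N^\circ$.
\end{lem}

\begin{proof}
Let $\gamma\subset N^\circ$ be a closed curve with holonomy $(x,y)\mapsto(x,-y)$. It defines an integral homology class with coefficients in~$L_x$. Let $\xi\in H^1_c(N^\circ;L_y)$ be the Poincar\'e dual integral class. Positive multiples of the classes $\xi+2\eta$ with integral~$\eta$ are dense. After a perturbation and a rescaling we may therefore assume that $[dy]=\xi+2\eta$.

Then $y$ is globally defined up to sign and addition of integers, with integer values on~$Z$. The set $\{y\in\frac12+\Z\}$ is a finite union of closed horizontal leaves in~$N^\circ$. Modulo~$2$ it is dual to~$\xi$, hence homologous to~$\gamma$. As $\gamma$ is one-sided, so is one of these leaves.
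\end{proof}

Such a leaf is the axis of a glide reflection, so it persists under small deformations.

\subsection{Breaking up Singular Points}

A signature~$\mu'$ is {\it coarser\/} than~$\mu$ if it is obtained by dividing the entries of~$\mu$ into blocks and taking the sum in each block. Then $\Q(\mu')$ and $\Q(\mu)$ both lie in the space of tuples $(X,\tau,z_1,\dots,z_n,q)$ in which the points~$z_i$ may coincide. Closures are taken in this space.

\begin{prop}
\label{prop-break}
If $\mu'$ is coarser than~$\mu$, then every component~$C$ of $\Q(\mu')$ meets the closure of exactly one component $\beta_\mu(C)$ of $\Q(\mu)$, and is contained in this closure.
\end{prop}

\begin{proof}
Fix a point of~$C$. Consider the complex deformation space of~$X$ with the zeros and poles of~$q$ marked. Since $q$ is not a square, the equation in the relative Jacobian which says that the weighted sum of the marked points is a bicanonical divisor has maximal rank \cite[Proposition~1.2]{Sch}. Now let the points of each block move independently. The equation still has maximal rank in the old variables. Hence its solutions form a manifold, and the positions of the points relative to the first point of their block define a submersion on it.

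Pass to the fixed points of the real structure induced by~$\tau$. We obtain a real manifold with a submersion to~$\C^k$, where $k$ is the number of additional points on~$N$. Collisions of points correspond to complex hyperplanes in~$\C^k$, so their complement is dense and is connected near our point. Finally, the divisor determines~$q$ up to a real factor. Thus exactly one component of $\Q(\mu)$ approaches our point, and it is locally constant along~$C$.
\end{proof}

It follows that $\beta_\mu\circ\beta_{\mu'}=\beta_\mu$ and $\beta_\mu(-C)=-\beta_\mu(C)$.

\subsection{Invariants}

\begin{mydef}
\label{def-parity}
If all $m_i$ are even, then $L_x$ and $L_y$ extend to~$N$. The {\it parity\/} of~$q$ is $\ve(q)=\langle w_1(L_x)^2,[N]\rangle\in\Z/2\Z$.
\end{mydef}

The parity is constant on components, and is preserved by~$\beta_\mu$ if all entries of~$\mu$ are even. Replacing $q$ by~$-q$ interchanges $L_x$ and~$L_y$. Since $w_1(L_x)+w_1(L_y)=w_1(N)$, we have
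\begin{equation}
\label{eq-sign}
\ve(-q)=\ve(q)+p.
\end{equation}

Let $p\ge3$. Lanneau~\cite{L1} proved that in the complex strata with orders $(2m,2m)$ and $(m_1,m_1,m_2,m_2)$, where $m,m_1,m_2$ are odd, the non-square differentials that are invariant under a hyperelliptic involution~$\iota$ form a connected component.

\begin{mydef}
\label{def-hyp}
For $p\ge3$, a component of $\Q(\mu)$ is {\it hyperelliptic\/} if its pairs $(X,q)$ lie in one of these complex components.
\end{mydef}

\begin{prop}
\label{prop-hyp}
Let $p\ge3$ and $\mu=(m_1,m_2)$ with odd entries. Consider the map $\beta_\mu$ on the components of $\Q(2p-4)$.
\begin{enumerate}[1)]
\item If $\beta_\mu(C)$ is hyperelliptic, then so is~$C$.
\item There is a hyperelliptic component of $\Q(\mu)$ that is not in the image of~$\beta_\mu$.
\item If $m_1=m_2$, then $\Q(2p-4)$ has a hyperelliptic component~$C$ with $\beta_\mu(C)\ne\beta_\mu(-C)$, and both images are hyperelliptic.
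\end{enumerate}
\end{prop}

\begin{proof}
A limit of $\iota$-invariant differentials is $\iota$-invariant. If such a differential has just two zeros, of order $2p-4$, then either $\iota$ interchanges them and the differential is a square, or $\iota$ fixes them and $p$ is odd. This proves~1).

Let $h$ be a positive square-free real polynomial of degree~$2p$. Let $X$ be the curve $w^2=-h(t)$ and let $\tau$ be the complex conjugation. The differential $t^{m_1}dt^2/h(t)$ lies in a hyperelliptic component of $\Q(\mu)$. On this component $\iota$ and~$\tau$ permute the singular points in the same way. Hence a limit with only two zeros on~$X$ is a square. This proves~2).

For 3) consider $q=\pm(t^2+1)^{p-2}dt^2/h(t)$. It lies in a hyperelliptic component of $\Q(2p-4)$ if $h(i)=0$, and of $\Q(\mu)$ if $h(i)\ne0$. On the latter component $\iota$ and~$\tau$ permute the singular points differently. Hence the induced differential on $X/\iota$ never has a zero or a pole on the real circle. Its sign on this circle distinguishes $q$ from~$-q$.
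\end{proof}

\section{M\"obius Graphs}
\label{sec-graphs}

\subsection{Surfaces Defined by Graphs}

A {\it M\"obius graph\/} is a connected graph thickened to a compact surface, not necessarily orientable, with a disc for each vertex and a band for each edge; see~\cite{MW}. Our graphs have numbered vertices, none of degree~$2$. A {\it corner\/} is the gap between two consecutive ends of edges at a vertex. Each band has two {\it sides}, and each side joins two corners. The boundary circles of the thickening are the {\it faces}. The words in the edges read along the faces determine the graph.

\begin{mydef}
{\it Weights\/} on a M\"obius graph~$\Ga$ are numbers $x_e>0$ for the edges and $H_c>0$ for the corners, such that the sum of~$H$ over the two corners at an end of an edge is the same for both ends of this edge. For each vertex take a star with a leg of length~$H_c$ for each corner~$c$. For each edge~$e$ take a rectangle~$R_e$ of width~$x_e$. Glue its vertical sides to the pairs of legs at the ends of~$e$, in the way prescribed by the band. Finally identify antipodal points on each boundary circle. We denote the resulting closed flat surface by $S(\Ga;x,H)$.
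\end{mydef}

A vertex of degree~$d$ becomes a singular point of order~$d-2$. For $H\equiv1$ the edges are exactly the horizontal saddle connections, and their complement consists of one M\"obius band for each face. The core of such a band has holonomy $(x,y)\mapsto(x,-y)$. Hence the differential is a square if and only if $L_x$ is trivial, i.e.\ if and only if the edges can be oriented so that incoming and outgoing ends alternate at every vertex. If there is no such orientation, we call~$\Ga$ {\it primitive}. The weights form a convex set, so a primitive graph {\it represents\/} a well-defined component $C(\Ga)$ of a stratum.

Let $e$ be an edge that is not a loop. Suppose that the contraction $\Ga/e$ is primitive and has no vertex of degree~$2$. Taking $H\equiv1$ and $x_e\to0$ collapses a saddle connection between two different singular points, hence
\begin{equation}
\label{eq-contract}
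C(\Ga)=\beta_\mu(C(\Ga/e)).
\end{equation}

\begin{prop}
\label{prop-oneface}
Every component of $\Q(\mu)$ is represented by a graph with one face.
\end{prop}

\begin{proof}
Consider the surfaces in the component together with a closed one-sided horizontal leaf $\gamma\subset N^\circ$. They exist by Lemma~\ref{lem-leaf}. Call a vertical prong {\it captured\/} if its ray reaches~$\gamma$ before it meets~$Z$. Choose the surface and~$\gamma$ with the largest number of captured prongs. A captured prong remains captured under small deformations. Avoiding countably many hyperplanes, we may therefore assume that
\begin{equation}
\label{eq-generic}
\text{integration over each horizontal saddle connection vanishes on }H^1_c(N^\circ;L_y).
\end{equation}

The regular vertical segments from~$\gamma$ to the first return to~$\gamma$ fill finitely many maximal rectangles. A vertical side of such a rectangle consists of the ray of a captured prong, a possibly empty chain of saddle connections disjoint from~$\gamma$, and the ray of a captured prong. If all chains are empty, the union of the closed rectangles is open and hence equal to~$N$. The surface is then of the form $S(\Ga;x,H)$, and $\Ga$ has one face, which covers~$\gamma$ twice.

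Suppose that some chain is not empty. Let $s$ be the first saddle connection on a side of a rectangle~$R$. If integration over~$s$ is non-zero on $H^1_c(N^\circ;L_x)$, we can perturb the surface so that the far end of~$s$ moves towards the interior of~$R$. The vertical ray that starts at this end and used to follow~$s$ now passes the near end of~$s$ inside~$R$ and reaches~$\gamma$. This gives one more captured prong, which is impossible.

By Lemma~\ref{lem-rigid}, $L_y$ is therefore trivial on a component~$W$ of $N^\circ\setminus s$. This component does not contain~$\gamma$. Hence $s$ is a separating loop, with $W$ on one side and $\gamma$ and~$R$ on the other.

We claim that the closure of~$W$ contains no horizontal saddle connection~$s'$. Otherwise, by~\eqref{eq-generic} and Lemma~\ref{lem-rigid}, $L_x$ is trivial on a component~$W'$ of $N^\circ\setminus s'$. Then $W\cap W'$ is orientable, and $dx$, $dy$ are ordinary closed forms on it.
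\begin{enumerate}[$\bullet$]
\item If $W'$ contains the interior of~$s$, then the boundary of $W\cap W'$ consists of one copy of~$s$ and of copies of~$s'$. This contradicts Stokes' theorem for~$dy$.
\item Otherwise $W'\subset W$, so $s'$ separates~$N$ and the boundary of~$W'$ is one copy of~$s'$. This contradicts Stokes' theorem for~$dx$.
\end{enumerate}

We can now collapse~$W$ by Lemma~\ref{lem-collapse}. This does not affect $\gamma$, $R$ or the captured rays, and it glues pieces of~$s$ to each other. On the new surface the first saddle connection on our side of~$R$ has~$R$ on both sides. Its complement is connected and contains~$\gamma$. By Lemma~\ref{lem-rigid}, integration over it is non-zero on $H^1_c(N^\circ;L_x)$. As above we obtain one more captured prong, a contradiction.
\end{proof}

\subsection{Moves}

To {\it switch\/} an edge means to add a half-twist to its band.

\begin{lem}
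\label{lem-switch}
If the sides of an edge~$e$ of a primitive graph~$\Ga$ lie on different faces, then switching~$e$ merges these faces and does not change $C(\Ga)$.
\end{lem}

\begin{proof}
Let the words of the two faces be $eU$ and~$eV$, with $e$ traversed in the same direction. Switching~$e$ replaces them by $eUeV$. Take $H\equiv1$ and $x_e=\ell+2$, where $\ell$ is the length of~$U$. Divide~$e$ into three parts of lengths $1,\ell,1$. The antipodal map of the face~$eU$ takes the first part to the third, and the second to~$U$. In particular every vertical ray from a corner of this face leaves its M\"obius band through the interior of~$e$. Collapse this band by Lemma~\ref{lem-collapse}. The result consists of the other bands, and the word $eV$ has become $e'Ue'V$ with an edge~$e'$ of length~$1$.
\end{proof}

\begin{mydef}
Choose two corners adjacent to an edge~$e$, at different ends and on different sides of~$e$. Let $a$ and~$b$ be the ends of edges that are next to~$e$ across these corners. Assume that they are distinct and are not ends of~$e$. The {\it rotation\/} of~$e$ slides each of $a$, $b$ along its side of~$e$ to the other end of~$e$. We say that $e$ {\it can be tilted\/} if for some weights $H$ takes different values at the two corners joined by a side of~$e$.
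\end{mydef}

A rotation preserves the degrees of the vertices and the number of faces. For orientable graphs it is a known move, dual to the flip of a mixed-angulation in~\cite{BMQS}.

\begin{lem}
\label{lem-rotate}
If an edge~$e$ of a primitive graph~$\Ga$ can be tilted, then a rotation of~$e$ does not change $C(\Ga)$.
\end{lem}

\begin{proof}
Draw $R_e$ in the plane with the singular points at $(0,0)$ and $(x_e,y)$, so that the chosen corners are the upper left and the lower right legs. The function $H\equiv1$ is an interior point of the cone of admissible~$H$, so we can arrange $y>0$.

Cut~$R_e$ along the segment joining the singular points. Attach the upper trapezoid to the rectangle at~$a$ and the lower trapezoid to the rectangle at~$b$. The vertical side at~$a$ is thereby replaced by a broken line that consists of a leg, the vector $(x_e,y)$ and another leg. The same happens at~$b$. These polygons and their gluings remain non-degenerate while $x_e$ decreases through~$0$ to a small negative value.

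For $x_e<0$, cut off the two protruding trapezoids by vertical segments and glue them together along $(x_e,y)$. They form a new rectangle~$R_e$. The sides at~$a$ and~$b$ now pass through the opposite end points of~$e$, so this is a surface defined by the rotated graph.
\end{proof}

For a graph with one face let $\De(\Ga)$ be the set of edges whose two sides are traversed by the face in opposite directions. Contraction deletes an edge from the word of the face, hence $\De(\Ga/e)=\De(\Ga)\setminus\{e\}$.

\begin{lem}
\label{lem-delta}
Let $\Ga$ have one face. Orient the edges outside $\De(\Ga)$ along the face.
\begin{enumerate}[1)]
\item Of two consecutive ends of such edges, one is incoming and one is outgoing. In particular $\De(\Ga)$ meets every vertex of odd degree.
\item $\Ga$ is primitive if and only if $\De(\Ga)\ne\varnothing$.
\item An edge~$e$ can be tilted unless $\De(\Ga)=\{e\}$.
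\end{enumerate}
\end{lem}

\begin{proof}
At each corner the face arrives along one edge and leaves along the next. This gives 1) and~2). The condition on~$H$ says that its increments along the two sides of an edge, in the direction of the face, are equal for edges in $\De(\Ga)$ and opposite for the other edges. Any such increments whose sum over $\De(\Ga)$ is zero come from a positive function~$H$. This gives~3).
\end{proof}

\section{Canonical Chord Diagrams}
\label{sec-canon}

A {\it diagram\/} is a M\"obius graph with one vertex and $E=p-1\ge2$ edges, called {\it chords}. We write it as a cyclic word, with positions in $\Z/2E\Z$, in which each chord occurs twice. A chord is {\it twisted\/} if it is a one-sided loop. It is {\it even\/} or {\it odd\/} according to the number of letters between its ends. A chord is odd if and only if it crosses an odd number of chords, so the number of odd chords is even. A diagram is primitive if and only if it has an odd chord.

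\begin{lem}
\label{lem-parity}
A primitive diagram with $u$ untwisted chords and $\varphi$ faces has parity $u+\varphi+1$.
\end{lem}

\begin{proof}
Take $H\equiv1$. Outside the chords and the cores of the M\"obius bands, orient the vertical direction away from the chords. This orientation is reversed across every chord and every core, so their sum is dual to $w_1(L_y)$. Hence $w_1(L_y)^2$ is the number $E-u+\varphi$ of one-sided curves among them. Now use~\eqref{eq-sign}.
\end{proof}

The rotation of a loop~$e$ changes the word at its vertex as follows, where a bar means that the edge of this letter is switched:
\begin{align}
\cdots e\,a\cdots e\,b\cdots\ &\longleftrightarrow\ \cdots b\,e\cdots a\,e\cdots &&\text{if $e$ is untwisted},\label{R1}\\
\cdots e\,a\cdots b\,e\cdots\ &\longleftrightarrow\ \cdots \bar b\,e\cdots e\,\bar a\cdots &&\text{if $e$ is twisted}.\label{R2}
\end{align}
If $a$ and~$b$ belong to the same edge, the two switches cancel. On a word $eAeB$ the move~\eqref{R1} shifts each of the words $A$, $B$ cyclically by one step.

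Call a chord {\it active\/} if it is odd and untwisted, or even and twisted. Colour the corners alternately black and white. A side of a chord joins corners of different colours if and only if the chord is active. Taking $H=1$ on black corners and $H=2$ on white corners, we see that active chords can be tilted. A chord remains active when it is rotated.

\begin{mydef}
Two primitive diagrams are {\it equivalent\/}, $\Ga\sim\Ga'$, if they are related by switches as in Lemma~\ref{lem-switch} and by rotations of active chords. A {\it cap\/} is a chord with adjacent ends. We write $\Ga\oplus c$ for $\Ga$ with a cap inserted at the corner~$c$. A diagram is {\it diametral\/} if all its chords are diameters, i.e.\ join opposite positions.
\end{mydef}

Equivalent diagrams represent the same component. An untwisted cap bounds a face, so caps can be switched freely. An even twisted chord can be shrunk to a cap by the moves~\eqref{R2}, and this switches exactly the chords that cross it.

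A diametral diagram is primitive if and only if $E$ is even. The sides of a twisted diameter join opposite corners. The sides of an untwisted diameter join corners that are adjacent modulo~$E$. Hence, if at least two diameters are twisted, each of them has its sides on different faces. It follows that every primitive diametral diagram with a twisted chord is equivalent to the diametral diagram~$D_E$ with exactly one twisted chord. The diagram $D_E$ has one face.

\begin{lem}
\label{lem-cap}
A primitive diagram~$\Ga$ that has a twisted chord and is not diametral is equivalent to a diagram with a cap.
\end{lem}

\begin{proof}
Suppose not. Then all twisted chords in all diagrams equivalent to~$\Ga$ are odd.

We may assume that $\Ga$ has an odd untwisted chord~$e$ as well as a twisted chord~$f$. Indeed, if no chord is active, then the corners of each face have one colour, so every chord has its sides on different faces. There are at least two odd chords, all twisted, and we switch one of them.

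Write $\Ga=eAeB$ and rotate~$e$ repeatedly. In each step one letter of~$A$ and one letter of~$B$ move by an odd number of positions. Since $f$ stays odd, its two ends always move in the same step. Hence $|A|=|B|$ and the ends of~$f$ occupy the same place in $A$ and~$B$. Thus $e$ and~$f$ are diameters. This applies to every such pair of chords in every diagram equivalent to~$\Ga$.

Let $g$ be a chord of~$\Ga$ that is not a diameter. Then $g$ is untwisted. As $e$ is rotated, $g$ does not become a diameter and its ends move in different steps. So at some stage $g$ is odd, and the pair $g,f$ gives a contradiction.
\end{proof}

\begin{lem}
\label{lem-lift}
If $\Ga\sim\Ga'$ by a sequence of moves performed on the fixed set of positions $\Z/2E\Z$, then $\Ga\oplus c\sim\Ga'\oplus c$ for every corner~$c$.
\end{lem}

\begin{proof}
Inserting a twisted cap does not split or merge faces, so the claim holds for switches. Let $\Ga'$ be obtained by rotating an active chord~$e$.

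For $0\le k\le E$ define $G_k$ as follows. Reverse the subword of~$\Ga$ between the corners $c-k$ and $c+k$, switch the chords with exactly one end in this subword, and enclose it between the ends of a new twisted chord. Define $G'_k$ from $\Ga'$ in the same way. By~\eqref{R2} we have $G_k\sim G_0=\Ga\oplus c$ and $G'_k\sim\Ga'\oplus c$. The $E+1\ge3$ sets $\{c\pm k\}$ are disjoint, so we can choose one that contains neither of the two corners used in the rotation.

If both or neither of these corners lie in the subword, then the same rotation takes $G_k$ to~$G'_k$. Suppose that exactly one does. Then in~$G_k$ the chord~$e$ has been switched and one of its ends has moved by an odd number of positions. So $e$ is still active, and the patterns \eqref{R1} and~\eqref{R2} are interchanged. The rotation in~$G_k$ therefore switches $a$ and~$b$ if and only if the rotation in~$\Ga$ does not. This agrees with the definition of~$G'_k$, because one of $a$, $b$ enters the subword and the other leaves it. Again the rotation takes $G_k$ to~$G'_k$.
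\end{proof}

\begin{lem}
\label{lem-twocaps}
If $\Ga$ is primitive and has at least three chords, then $\Ga\oplus c\sim\Ga'\oplus c'$ for some primitive diagram~$\Ga'$ with a cap.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem-cap} and~\ref{lem-lift} it suffices to find a $\Ga'$ that has a twisted chord and is not diametral.

Suppose that $\Ga$ has no twisted chord. Rotating an odd chord~$e$ and using Lemma~\ref{lem-lift}, we may assume that $c$ lies between an end of~$e$ and an end of another chord~$f$. In the diagram~$G_1$ of the previous proof the twisted chords are $e$, $f$ and the new chord~$o$, and $e$ is even. Shrink~$e$ to a cap. All other chords become untwisted only if the chords crossing~$e$ in~$G_1$ are exactly $f$ and~$o$. That would mean that no chord crosses~$e$ in~$\Ga$, which is impossible for an odd chord. So we may assume that $\Ga$ has a twisted chord.

If $\Ga$ is diametral, we may assume that $\Ga=D_E=eAeB$ with $e$ untwisted and with~$c$ on the side of~$A$. Rotate~$e$ in $\Ga\oplus c$ by $|A|+2$ steps. The side with the cap returns to its initial state, while $B$ is shifted cyclically by two steps. Since $|B|=|A|\ge3$, the diagram without the cap is no longer diametral.
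\end{proof}

\begin{mydef}
For $\ve\in\{0,1\}$ the {\it canonical diagrams\/} are
$$K_E^\ve=o_1o_1\cdots o_{E-2}o_{E-2}\,aeae\qquad\text{and}\qquad J^\ve=o_1o_2o_2o_1\,aeae,$$
where the chords $o_i$ are twisted, $e$ is untwisted, and $a$ is twisted if and only if $\ve=1$.
\end{mydef}

These diagrams have one face, so their parity is~$\ve$ by Lemma~\ref{lem-parity}.

\begin{prop}
\label{prop-canon}
A primitive diagram with $E$ chords that has a cap is equivalent to some~$K_E^\ve$ or, if $E=4$, to some~$J^\ve$.
\end{prop}

\begin{proof}
Let $\Ga=eaeB$ with $e$ untwisted. The move~\eqref{R1} carries the block $eae$ past the next letter. After $|B|$ steps we obtain the same word with all positions shifted by~$3$. Lemma~\ref{lem-lift} gives
\begin{equation}
\label{eq-three}
\Ga\oplus c\sim\Ga\oplus(c+3).
\end{equation}
This applies to all canonical diagrams.

Write the given diagram as $\Ga\oplus c$. Then $\Ga$ is primitive, so $E\ge3$. We use induction on~$E$. If $E=3$, then $\Ga$ is diametral, hence equivalent to some~$K_2^\ve$. By Lemmas~\ref{lem-lift} and~\ref{lem-twocaps} we may thus assume in all cases that $\Ga$ is canonical.
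\begin{enumerate}[$\bullet$]
\item Case $\Ga=K_2^\ve$: There are four corners, and by~\eqref{eq-three} all give~$K_3^\ve$.
\item Case $\Ga=K_3^\ve$: The corners before, inside and after the cap represent all residues modulo~$3$. They give $K_4^\ve$, $J^\ve$ and~$K_4^\ve$.
\item Case $\Ga=K_{E-1}^\ve$, $E\ge5$: The corners before, between and after the first two caps represent all residues modulo~$3$. Each gives~$K_E^\ve$.
\item Case $\Ga=J^\ve$: There are eight corners, so by~\eqref{eq-three} the choice of~$c$ does not matter. Put the new cap before the first letter~$o_1$. The result is $K_4^\ve$ with the cap~$o_2$ inserted, so the previous case applies.\qedhere
\end{enumerate}
\end{proof}

\section{Moduli Spaces}
\label{sec-moduli}

\begin{prop}
\label{prop-low}
For $p\le2$ every stratum $\Q(\mu)$ is non-empty and connected.
\end{prop}

\begin{proof}
For each of the signatures $(-1,-1)$ and $(-1,1)$ there is exactly one graph with one face, so these strata are non-empty and connected by Proposition~\ref{prop-oneface}. Let $n\ge3$. Some entry of~$\mu$ is~$-1$, so one of these two signatures is coarser than~$\mu$. By Proposition~\ref{prop-break}, $\Q(\mu)$ has a component~$C$ with $C=-C$. The divisor determines~$q$ up to a real factor, so it remains to show that the space of possible divisors is connected.

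For $p=1$ every configuration of distinct points in the projective plane is possible. For $p=2$ we have $X=\C/(\Z+is\Z)$ with $s>0$ and $\tau(\zeta)=\bar\zeta+\frac12$. The map $\rho=2\operatorname{Re}\zeta:N\to\R/\Z$ is a fibration with connected fibres. By Abel's theorem the condition on the points is $\sum m_i\rho(z_i)=0$. As some $m_i$ equals~$-1$, the solutions form a connected manifold. As $n\ge3$, the diagonals $z_i=z_j$ have codimension~$2$ in it.
\end{proof}

From now on let $p\ge3$ and $E=p-1$.

\begin{prop}
\label{prop-min}
Primitive diagrams with a cap represent non-hyperelliptic components. The components of $\Q(2p-4)$ are as follows.
\begin{enumerate}[1)]
\item If $p$ is even, they are $C(K_E^0)$ and $C(K_E^1)$.
\item If $p$ is odd, there are two hyperelliptic components $\pm C(D_E)$. For $p=3$ there are no others. For $p\ge7$ the others are $\pm C(K_E^1)$. For $p=5$ the others are $\pm C(K_4^1)$ and $\pm C(J^1)$.
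\end{enumerate}
\end{prop}

We will see in the proof of Theorem~\ref{thm-main} that $C(K_4^1)\ne C(J^1)$.

\begin{proof}
In a hyperelliptic component, $\iota$ induces an isometry of~$N$ that preserves the horizontal direction and rotates the singular point by half of its angle. A diagram representing such a component is therefore invariant under the shift by~$E$ positions. The diagrams $K_E^\ve$, $E\ge3$, and $J^\ve$ are not. The first statement follows from Proposition~\ref{prop-canon}.

For odd~$p$, by~\eqref{eq-sign}, it suffices to list the components of parity~$1$. A diagram with one face and no twisted chords has an orientable thickening. Hence $E$ is even, $p$ is odd, and the parity is~$0$ by Lemma~\ref{lem-parity}. By Proposition~\ref{prop-oneface}, every component that we have to list is thus represented by a diagram with a twisted chord. By Lemma~\ref{lem-cap} and Proposition~\ref{prop-canon} this diagram is equivalent to~$D_E$ or to a canonical diagram with a cap. Finally, hyperelliptic components exist for odd~$p$ by Proposition~\ref{prop-hyp}.
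\end{proof}

Call a component of $\Q(\mu)$ {\it reducible\/} if it equals $\beta_\mu(C)$ for a component~$C$ of $\Q(2p-4)$. Call a graph with two vertices {\it nested\/} if all its loops are twisted and the words at its vertices are
$$e\,a_1\cdots a_ka_k\cdots a_1\qquad\text{and}\qquad e\,b_1\cdots b_lb_l\cdots b_1,\qquad k,l\ge0.$$

\begin{lem}
\label{lem-nested}
If a primitive graph~$\Ga$ has two vertices and one face, then $\Ga$ is nested or $C(\Ga)$ is reducible.
\end{lem}

\begin{proof}
Assume that $C(\Ga)$ is not reducible. By~\eqref{eq-contract} and Lemma~\ref{lem-delta}, every edge~$e$ joining the two vertices satisfies $\De(\Ga)=\{e\}$. So there is only one such edge, and all loops can be tilted. Let $eU$ be the word at a vertex. By Lemma~\ref{lem-delta}, every loop has an even number of letters between its ends in~$U$. These properties hold for all graphs with one face that represent $C(\Ga)$, so they must persist under rotations of loops.

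Suppose that a loop~$f$ is untwisted. Write the word as $fAfB$ with $e$ in~$B$, so that $|A|$ is even and $|B|$ is odd. Since there is only one face, some loop~$g$ crosses~$f$. After $|B|$ rotations of~$f$ the word~$B$ is unchanged and $A$ is shifted cyclically by an odd number of steps. Now $g$ has an odd number of letters between its ends, a contradiction.

Thus all loops are twisted. Let $U=PfAfQ$ and suppose that $|P|\ne|Q|$, say $|P|<|Q|$. The difference $|Q|-|P|$ is even. Move the ends of~$f$ apart $|P|+1$ times by~\eqref{R2}. The side of~$f$ that does not contain~$e$ now has $|Q|-|P|-1$ letters, again a contradiction. Hence $|P|=|Q|$ for every loop, and $\Ga$ is nested.
\end{proof}

\begin{prop}
\label{prop-reduce}
If $\mu=(m_1,m_2)$ with odd entries, then exactly one component of $\Q(\mu)$ is not reducible, and it is hyperelliptic. For all other signatures every component is reducible.
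\end{prop}

\begin{proof}
A nested graph has odd degrees and is determined by them. So the case $n=2$ follows from Propositions~\ref{prop-hyp} and~\ref{prop-oneface} and Lemma~\ref{lem-nested}.

Let $n\ge3$ and let $\Ga$ be a primitive graph with one face. We first find an edge to which~\eqref{eq-contract} applies. If there is no vertex of degree~$1$, take an edge~$e$ that is not a loop and has $\De(\Ga)\ne\{e\}$. If there is a vertex of degree~$1$, take an edge joining two vertices of degree at least~$3$. If no such edge exists, then one vertex carries $p-1\ge2$ loops and at least two edges leading to vertices of degree~$1$, and we take one of the latter edges.

By induction on~$n$ and Lemma~\ref{lem-nested}, it remains to consider the case where $n=3$ and the contracted graph~$\Ga_0$ is nested. By~\eqref{eq-contract} we may split the vertex of~$\Ga_0$ in any way that gives the required degrees. Let this vertex be $eU$ with $U=a_1\cdots a_ka_k\cdots a_1$. It has to be split into vertices of an odd order~$m_1$ and an even order $m_2\ge2$, joined by a new edge~$g$.
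\begin{enumerate}[$\bullet$]
\item Case $m_1\ge1$: Put the first $m_1+1<2k$ letters of~$U$ at the first vertex. This vertex has odd degree, hence $g\in\De$. The edge~$a_1$ joins the two new vertices. Contracting $a_1$ and then~$e$ gives primitive graphs, since $g$ stays in~$\De$.
\item Case $m_1=-1$: The edge~$g$ can be attached at any corner of the vertex. Contract~$e$. We obtain a primitive graph with two vertices and one face, in which $g$ is inserted into the cyclic word $a_1\cdots a_ka_k\cdots a_1b_1\cdots b_lb_l\cdots b_1$. This graph is nested only if the two neighbours of~$g$ belong to the same loop. As $k+l=p-1\ge2$, this cannot happen for two consecutive corners. So we can choose the corner in such a way that Lemma~\ref{lem-nested} gives reducibility.\qedhere
\end{enumerate}
\end{proof}

\begin{lem}
\label{lem-relations}
Let $p\ge4$ and $\mu=(m_1,m_2)$ with $m_1\le m_2$. For primitive diagrams write $\Ga\approx\Ga'$ if $\beta_\mu(C(\Ga))=\beta_\mu(C(\Ga'))$.
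\begin{enumerate}[1)]
\item We have $\Ga\oplus c\approx\Ga\oplus(c+|m_1|)$ for every primitive~$\Ga$ with $E-1$ chords.
\item If $m_1$ is odd and $\Ga$ has a cap, then $\Ga\approx\Ga'$ for some~$\Ga'$ that has a cap and the opposite parity.
\item If $p$ is odd and $m_1<m_2$, then $D_E\approx\Ga'$ for some~$\Ga'$ with a cap.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem-cap}, in 2) and~3) it suffices to find a primitive~$\Ga'$ that has a twisted chord and is not diametral. If a diagram is written as $PQ$ with $|P|=m_1+1$, then by~\eqref{eq-contract} its image under~$\beta_\mu$ is represented by the graph with the vertices $gP$ and~$gQ$. Switching~$g$ and contracting it has the effect of reversing~$P$ and switching the chords that join $P$ to~$Q$.

Let $m_1\ge1$.
\begin{enumerate}[1)]
\item Make the cap~$o$ untwisted and take $P=oP'$, $Q=Q'o$. Contracting~$o$ instead of~$g$ gives $P'ggQ'$, and $|P'|=m_1$.
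\item In the same graph $g$ and~$o$ bound a face, and the other side of~$g$ lies on a different face. Switch~$g$ and contract it. An even number of chords is switched and the number of faces drops by one, so the parity changes. The chord~$o$ is now twisted and has $m_2$ letters on one side, so it is odd. If the result were diametral, then $Q$ would be the reverse of~$P$ and $\Ga$ would not be primitive.
\item Start with the diametral diagram in which all chords are twisted. Each face has two opposite corners. Since $2\le|P|<E$, the sides of~$g$ lie on different faces. Switch~$g$ and contract it. The result is not diametral, and the chords that have no end in~$P$ are still odd and twisted.
\end{enumerate}

Let $m_1=-1$. Then $P$ is empty, and $g$ can be inserted at any corner.
\begin{enumerate}[1)]
\item A twisted cap~$o$ can be tilted: take $H=2$ at its inner corner and $H=1$ elsewhere. By~\eqref{R2} we can replace $g\,o\,o\,a$ by $o\,\bar a\,g\,o$, and $a\,o\,o\,g$ by $o\,g\,\bar a\,o$. Hence
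$$\cdots o\,o\,a\cdots\ \approx\ \cdots o\,\bar a\,o\cdots\ \approx\ \cdots a\,o\,o\cdots,$$
where the middle diagram is primitive because $o$ is odd.
\item The middle diagram has the same number of faces as the first, and one chord has been switched, so it has the opposite parity. Its chord~$o$ is twisted and, as $E\ge3$, is not a diameter.
\item Write $D_E=eAeB$ with $e$ untwisted and consider $e\,g\,A\,e\,B$. This graph has one face and $g\in\De$, so $e$ can be tilted. Rotate~$e$ once and contract~$g$. This leaves~$A$ unchanged and shifts~$B$ cyclically by one step. The chord~$e$ is still odd, one chord is twisted, and the result is not diametral.\qedhere
\end{enumerate}
\end{proof}

\begin{lem}
\label{lem-examples}
The stratum $\Q(-1,3)$ has a non-hyperelliptic component~$C$ with $C=-C$. The stratum $\Q(3,3)$ has at least two non-hyperelliptic components.
\end{lem}

\begin{proof}
The real curve $w^2=\frac14-(t^2+1)^3$ has no real points. The differentials
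$$q_\theta=\frac{(w-\frac12)\,dt^2}{(t\cos\theta+\sin\theta)\,w^2},\qquad0\le\theta\le\pi,$$
have triple zeros at $(\pm i,\frac12)$ and simple poles above $t=-\tan\theta$. They are not $\iota$-invariant, and they form a path in $\Q(-1,3)$ from $q_0$ to~$-q_0$.

By \cite[Theorem~1.2]{CM}, the complex stratum with orders $(3,3,3,3)$ has two non-hyperelliptic components, on which $h^0(X,D)$ equals $1$ and~$2$ respectively, where $3D$ is the divisor of~$q$. We show that both meet $\Q(3,3)$.

Let $X$ be the smooth model of $u^2=t^3-1$, $v^2=-t^3-1$. Complex conjugation has no fixed points on~$X$; at infinity we have $u/v=\pm i$. The differential $t^3dt^2/(1-t^6)$ has divisor~$3D$, where $D$ consists of the four points above $t=0$. Hence $h^0(X,D)\ge2$. The forms $dt/u$, $dt/v$, $dt/uv$ and $t\,dt/uv$ are holomorphic and their ratios generate the function field, so $X$ is not hyperelliptic.

Now let $X$ be the cyclic covering $w^5=t^2(t-1)(t+1)^4$ and let $q$ be the pull-back of $dt^2/(t^3-t)$. Then $D$ consists of the four ramification points. The involution $t\mapsto-1/\bar t$ conjugates the differential. It reverses the orientation and interchanges branch points with opposite monodromy, namely $2,3$ at $0,\infty$ and $1,4$ at $1,-1$. Hence it lifts to~$X$. As the covering group has odd order, some lift~$\tau$ is an involution, and $\tau$ has no fixed points. Consider a function in $H^0(X,D)$ on which the covering group acts by a non-trivial character. Its orders at the points of~$D$ are at least~$-1$ and represent the four non-zero residues modulo~$5$. Their sum is positive, which is impossible. An invariant function in $H^0(X,D)$ is constant. So $h^0(X,D)=1$, whereas this number is~$3$ on the hyperelliptic component.
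\end{proof}

\begin{thm}
\label{thm-main}
Let $\mu$ be a signature of genus $p\ge1$. The stratum $\Q(\mu)$ is non-empty, and for $p\le2$ it is connected. For $p\ge3$ its components are as follows.
\begin{enumerate}[1)]
\item The number of hyperelliptic components is
\begin{enumerate}[$\bullet$]
\item two if $\mu=(2p-4)$ and $p$ is odd,
\item one if $\mu=(m_1,m_2)$ with odd $m_1\ne m_2$,
\item three if $\mu=(m_1,m_2)$ with odd $m_1=m_2$,
\item zero otherwise.
\end{enumerate}
\item The number of non-hyperelliptic components is
\begin{enumerate}[$\bullet$]
\item zero if $\mu=(2)$ or $\mu=(1,1)$,
\item four if $\mu=(6)$, and two if $\mu=(3,3)$,
\item two, of different parity, for all other signatures with only even entries,
\item one for all other signatures.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
For $p\le2$ this is Proposition~\ref{prop-low}. Let $p\ge3$. By Propositions~\ref{prop-min} and~\ref{prop-reduce} it remains to decide which components~$C$ of $\Q(2p-4)$ have the same image under~$\beta_\mu$, and to separate $C(K_4^1)$ from $C(J^1)$. We use $\beta_\mu(-C)=-\beta_\mu(C)$ throughout.

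\medskip
{\it Case $\mu=(m,m)$, $m=p-2$ odd.} By Proposition~\ref{prop-hyp}, the hyperelliptic components are the one that is not reducible and the two different components $\beta_\mu(\pm C(D_E))$. The non-hyperelliptic components are the images of the non-hyperelliptic~$C$. For $p=3$ there are none. For $p\ge5$, Lemma~\ref{lem-relations}(2) and a change of sign show that each of them is the image of a component of parity~$1$. So there is one for $p\ge7$. For $p=5$ they are the images of $C(K_4^1)$ and $C(J^1)$, and these are different by Lemma~\ref{lem-examples}.

\medskip
{\it Case $n=1$.} We have just seen that $C(K_4^1)\ne C(J^1)$. The statement follows from Proposition~\ref{prop-min} and~\eqref{eq-sign}.

\medskip
{\it Case $n=2$, all other signatures.} Let $m_1\le m_2$. We claim that $\beta_\mu(C)$ is not hyperelliptic, depends only on the parity of~$C$, and does not depend on~$C$ at all if $m_1$ is odd. This suffices, because for even~$m_1$ the parity is preserved.

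If $p=3$, then $\mu=(-1,3)$. The component in Lemma~\ref{lem-examples} is reducible and invariant under the change of sign, so it is the image of both components $\pm C(D_2)$.

Let $p\ge4$. If $p$ is odd, then $m_1<m_2$, and by Lemma~\ref{lem-relations}(3) each hyperelliptic~$C$ has the same image as a non-hyperelliptic one. By Proposition~\ref{prop-hyp} no image is hyperelliptic. If $p=5$, then $|m_1|\in\{1,2\}$. Moving the inner cap of~$J^1$ by $|m_1|$ corners gives a diagram equivalent to~$K_4^1$, as in the proof of Proposition~\ref{prop-canon}. Hence $J^1\approx K_4^1$ by Lemma~\ref{lem-relations}(1). Thus for all $p\ge4$ the non-hyperelliptic components of equal parity have the same image. For odd~$m_1$ the two parities are identified by Lemma~\ref{lem-relations}(2). This proves the claim.

\medskip
{\it Case $n\ge3$.} Let $m$ be the smallest odd entry of~$\mu$ if there is one, and the smallest entry otherwise. Then $\mu'=(m,2p-4-m)$ is a signature coarser than~$\mu$, and its entries are different. All components of $\Q(\mu)$ are reducible and $\beta_\mu=\beta_\mu\circ\beta_{\mu'}$. By the previous case there is one component if $m$ is odd. Otherwise there are at most two, and both parities occur.
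\end{proof}

The invariants that separate the components do not depend on the numbering of the singular points. Hence the theorem also holds for strata with unnumbered points.

\medskip\noindent
{\bf Example:} The principal stratum $\Q(1,\dots,1)$ has three components for $p=3$ and is connected for all $p\ge4$. For $p=5$ the strata $\Q(6)$ and $\Q(3,3)$ have six and five components. The strata $\Q(7,-1)$, $\Q(5,1)$, $\Q(4,2)$ and $\Q(2,2,2)$ have two components each, and all other strata of genus~$5$ are connected.

\section{Applications to Real Curves}
\label{sec-real}

The pairs $(X,\tau)$ considered above are the real algebraic curves without real points. Theorem~\ref{thm-main} tells us which components of complex strata contain a differential defined over~$\R$ on such a curve.

\begin{prop}
Consider a connected component of a complex stratum of non-square quadratic differentials with at most simple poles and unnumbered singular points. It contains a pair $(X,q)$ with $\tau^*q=\bar q$ for some anti-holomorphic involution~$\tau$ without fixed points if and only if every order occurs an even number of times.
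\end{prop}

\begin{proof}
The condition is necessary because $\tau$ pairs the singular points. Assume that it holds. By \cite{L2,CM} the complex stratum is connected if the genus of~$X$ is at most~$1$. In higher genus it has at most one hyperelliptic component and exactly one other component, except that $(2,2)$ and $(1,1,1,1)$ have no other component, while $(6,6)$ and $(3,3,3,3)$ have two. Theorem~\ref{thm-main} and the proof of Lemma~\ref{lem-examples} cover all cases except the two non-hyperelliptic components of $(6,6)$. The proof of Proposition~\ref{prop-break} shows that breaking up singular points is also well-defined on complex components. The images of $C(K_4^1)$ and $C(J^1)$ lie in different components of $(3,3,3,3)$, so they themselves lie in different components of $(6,6)$.
\end{proof}

Real curves with real points correspond to surfaces with boundary. Their strata, in which singular points can lie on the boundary, are not considered here.

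\begin{thebibliography}{BMQS}

\bibitem[AA]{AA} P.~Apisa and J.~Aygun, \emph{Components of strata of $k$-differentials and their orbit closures}, arXiv:2604.26177.

\bibitem[BMQS]{BMQS} A.~Barbieri, M.~M\"oller, Y.~Qiu and J.~So, \emph{Quadratic differentials as stability conditions: collapsing subsurfaces}, J. Reine Angew. Math. \textbf{810} (2024).

\bibitem[Bo]{Bo} C.~Boissy, \emph{Connected components of the strata of the moduli space of meromorphic differentials}, Comment. Math. Helv. \textbf{90} (2015), 255--286.

\bibitem[CG]{CG} D.~Chen and Q.~Gendron, \emph{Towards a classification of connected components of the strata of $k$-differentials}, Doc. Math. \textbf{27} (2022), arXiv:2101.01650.

\bibitem[CM]{CM} D.~Chen and M.~M\"oller, \emph{Quadratic differentials in low genus: exceptional and non-varying strata}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{47} (2014), arXiv:1204.1707.

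\bibitem[DN]{DN} C.~Danthony and A.~Nogueira, \emph{Measured foliations on nonorientable surfaces}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{23} (1990), 469--494.

\bibitem[EGPS]{EGPS} V.~Erlandsson, M.~Gendulphe, I.~Pasquinelli and J.~Souto, \emph{Mapping class group orbit closures for non-orientable surfaces}, arXiv:2110.02644.

\bibitem[Kh]{Kh} S.~Khan, \emph{The limit set of non-orientable mapping class groups}, arXiv:2110.00037.

\bibitem[KZ]{KZ} M.~Kontsevich and A.~Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. \textbf{153} (2003), 631--678.

\bibitem[L1]{L1} E.~Lanneau, \emph{Hyperelliptic components of the moduli spaces of quadratic differentials with prescribed singularities}, Comment. Math. Helv. \textbf{79} (2004), 471--501.

\bibitem[L2]{L2} E.~Lanneau, \emph{Connected components of the strata of the moduli spaces of quadratic differentials}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008), 1--56.

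\bibitem[MS]{MS} H.~Masur and J.~Smillie, \emph{Quadratic differentials with prescribed singularities and pseudo-Anosov diffeomorphisms}, Comment. Math. Helv. \textbf{68} (1993), 289--307.

\bibitem[MW]{MW} M.~Mulase and A.~Waldron, \emph{Duality of orthogonal and symplectic matrix integrals and quaternionic Feynman graphs}, Comm. Math. Phys. \textbf{240} (2003), 553--586.

\bibitem[Sch]{Sch} J.~Schmitt, \emph{Dimension theory of the moduli space of twisted $k$-differentials}, Doc. Math. \textbf{23} (2018), arXiv:1607.08429.

\end{thebibliography}

\end{document}
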